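\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Fo}{F_{\rm odd}}
\newcommand{\Fe}{F_{\rm even}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\allowdisplaybreaks

\title[Quad-equations on a cuboctahedron]{Quad-equations on a cuboctahedron:\\ classification without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshi and Nakazono classified quad-equations consistent around a cuboctahedron under two extra hypotheses: the square property, and an ansatz that builds all nine equations from three polynomials. We remove the ansatz. The resulting systems correspond to pairs of factorizations, in opposite orders, of a cubic $2\times2$ matrix polynomial, and they are found by solving linear equations. When the interior octahedron satisfies an explicit open and dense condition, we also remove the square property. It then follows from consistency, except in four explicit families that are affine in the six outer variables.
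\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The twelve nearest neighbours of a point of the face-centred cubic lattice
\[
 \Omega=\{\,l_1\epsilon_1+l_2\epsilon_2+l_3\epsilon_3 : l_i\in\Z,\ l_1+l_2+l_3\in2\Z\,\}
\]
are the vertices of a cuboctahedron. Joshi and Nakazono \cite{JN} placed nine equations on this polyhedron, one on each square face and three on an inscribed octahedron, and introduced a notion of consistency for them. The subject of this paper is the classification of the consistent systems.

The classification in \cite[\S3.2]{JN} rests on three hypotheses:
\begin{enumerate}[leftmargin=1.6cm,label=(CO\arabic*)]
\item consistency around a cuboctahedron (the CACO property);
\item the square property;
\item opposite faces carry the same equation with the same parameters, and the three interior equations are given by the same three polynomials with other parameters.
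\end{enumerate}
It yields three types of systems, with 36 sets of conditions on the parameters. For equations on a cube, the symmetry assumptions of the first classification \cite{ABS03} were later removed \cite{ABS09,Boll}. We know of no such result for the cuboctahedron. The sequel \cite{JN2} studies one particular system, and the work of Kels \cite{Kels} on the same lattice concerns five-point equations.

\subsection{Main Results}
Theorem \ref{thm:square} classifies all systems that satisfy (CO1) and (CO2), with no relation imposed between the nine polynomials. One construction covers the 36 cases of \cite{JN} and gives further systems, including ones that mix additive and multiplicative variables (Remark \ref{rem:compare}).

Theorem \ref{thm:general} classifies all systems that satisfy (CO1) alone, provided that the interior octahedron is \emph{regular}. This means that three pairs of points of $\PP$ attached to it are disjoint. Apart from four explicit families, (CO2) is then a consequence of (CO1). The example in \S\ref{sub:example} shows that this fails without regularity. Systems that have neither a regular octahedron nor the square property are not classified here.

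\subsection{Notation and Definitions}
\begin{definition}
A \emph{quad-equation} is an equation $Q=0$, where $Q$ is an irreducible polynomial over $\C$ of degree exactly one in each of four variables. A polynomial of degree at most one in each variable is called \emph{multi-affine}.
\end{definition}

Invertible $2\times2$ matrices act on $\PP$ as M\"obius transformations. We write $M\equiv M'$ if two matrices differ by a scalar factor, and $M^*$ for the adjugate of $M$. We put
\[
 \gamma^\times(u)=\mat u001,\qquad \gamma^+(u)=\mat 1u01 .
\]

\begin{definition}
Let $k\supset\C$ be a field. A \emph{pencil} in $x$ over $k$ is a $2\times2$ matrix $L(x)=L_0+xL_1$ such that $\det L\ne0$ and $L_0,L_1$ are linearly independent over $k$. Its \emph{spectrum} is the divisor of zeros of $\det L$ on $\PP$.
\end{definition}

Polynomials are homogenized whenever we speak of their zeros, factors or degrees. Thus a pencil vanishes nowhere on $\PP$, and its spectrum has degree two. Indices of vertices and faces are taken modulo $6$.

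\subsection{Background}
Consistency around a cube is a standard criterion of integrability for lattice equations. Its classification \cite{ABS03,ABS09,Boll} makes essential use of biquadratics, which are the determinants of the M\"obius transformations defined by the faces. We use them too. Consistency around a cuboctahedron arose from discrete Painlev\'e equations, and one consistent system is known to reduce to those of type $A_2^{(1)\ast}$ \cite{JN2}.

The factorization of a matrix polynomial into linear factors, by means of its eigenvectors and Jordan chains, is classical \cite{GLR}. Reordering the factors is a well-known source of Yang--Baxter maps \cite{GV,Odesskii}. Lemmas \ref{lem:linear} and \ref{lem:regular} adapt this technique. Our contribution is to show that consistency around a cuboctahedron forces this structure.

\subsection{Outline of the paper}
In \S\ref{sec:prelim}, we express the consistency properties through matrices and give an example. In \S\ref{sec:class}, a sequence of lemmas leads to the two theorems. Open questions are stated in \S\ref{sec:conclusion}. The three lemmas behind Theorem \ref{thm:general} are proved in Appendices \ref{app:det}--\ref{app:affine}.

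\section{Preliminary steps}\label{sec:prelim}

\subsection{Pencils modulo M\"obius transformations}
\begin{lemma}\label{lem:pencil}
Let $L$ be a pencil over $k$ whose spectrum lies in $\PP(k)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $L\equiv C\gamma(\mu(x))C'$ with $C,C'\in GL_2(k)$. If the spectrum consists of two distinct points, then $\gamma=\gamma^\times$, and $\mu$ is any M\"obius function with these points as zero and pole. If it is a double point, then $\gamma=\gamma^+$, and $\mu$ is any M\"obius function with its pole there.
\item The points of $\PP(k)$ whose image under $L(x)$ is independent of $x$ are the kernels of $L(c)$, for $c$ in the spectrum. These kernels are the eigenlines of $L^{-1}\,dL/dx$. The images of these $L(c)$ are the eigenlines of $(dL/dx)L^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a M\"obius change of $x$ and multiplication by a constant matrix, $L=x-N$ with $N$ not scalar. The Jordan form of $N$ gives (i) for one choice of $\mu$. The other choices are $a\mu^{\pm1}$ or $a\mu+b$ respectively, and these changes can be absorbed in $C$ and $C'$. Statement (ii) is read off from the two normal forms.
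\end{proof}

\subsection{Consistency around an octahedron property}
We follow the labelling of \cite{JN}. The variables $u_1,u_2,u_3$ sit at $\epsilon_2+\epsilon_3$, $-\epsilon_1-\epsilon_3$, $\epsilon_1+\epsilon_2$, and $v_1,v_2,v_3$ sit at $\epsilon_2-\epsilon_3$, $\epsilon_1-\epsilon_3$, $\epsilon_1-\epsilon_2$. The index $i+3$ marks the vertex opposite to the one with index $i$. The $u_i$ span an octahedron, which carries quad-equations
\begin{equation}\label{eq:Q789}
 Q_7(u_4,u_2,u_1,u_5)=0,\quad Q_8(u_2,u_6,u_5,u_3)=0,\quad Q_9(u_6,u_4,u_3,u_1)=0 .
\end{equation}
Let $u_1,\dots,u_4$ be independent variables, put $F=\C(u_1,\dots,u_4)$, and define $u_5,u_6\in F$ by $Q_7=Q_9=0$.

\begin{definition}
The octahedron has the \emph{consistency around an octahedron} (CAO) property if $Q_8=0$ holds in $F$.
\end{definition}

In that case any three arguments of one of the equations \eqref{eq:Q789} are algebraically independent, because that equation is irreducible and contains all four.

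\subsection{Consistency around a cuboctahedron property}
The $i$-th square face has the vertices $v_{i-1},v_i,u_i,u_{i+2}$. For $i=1,\dots,6$, it carries the quad-equation called $Q_5,Q_2,Q_3,Q_6,Q_1,Q_4$ respectively in \cite{JN}. We write this equation as
\begin{equation}\label{eq:face}
 v_i=M_i(u_i,u_{i+2})\,v_{i-1}.
\end{equation}
The entries of $M_i$ are multi-affine and have no common factor, $\det M_i\neq0$, and the M\"obius transformation $M_i$ depends on both of its arguments. The matrix
\[
 T_i=M_{i+3}M_{i+2}M_{i+1}
\]
takes $v_i$ to $v_{i+3}$.

\begin{definition}\label{def:CACO}
The cuboctahedron has the \emph{CACO property} if its octahedron has the CAO property and
\begin{equation}\label{eq:closure}
 M_6M_5M_4M_3M_2M_1\equiv1\quad\text{over }F .
\end{equation}
It has the \emph{square property} if, in addition, each transformation $T_i$ is defined over $\C(u_i,u_{i+3})$. The square property is \emph{strict} if each $T_i$ depends on both $u_i$ and $u_{i+3}$.
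\end{definition}

The strict version is the one used in \cite{JN}. We treat both. Two cuboctahedra are \emph{equivalent} if they are related by M\"obius transformations of the twelve variables and a cyclic shift of the indices. The shift is one of the symmetries allowed in \cite{JN}.

\begin{definition}
A CACO cuboctahedron is \emph{affine} if there are constants $\ell_i\in\PP(\C)$ with $M_i\ell_{i-1}=\ell_i$ for all $i$.
\end{definition}

If these constants are moved to $\infty$, each face equation becomes an affine relation between $v_{i-1}$ and $v_i$.

\subsection{Example: a CACO cuboctahedron without the square property}\label{sub:example}
The matrices
\[
 \sigma=\mat{-1}101,\qquad \sigma'=\mat101{-1}
\]
satisfy $\sigma^2=\sigma'^2=1$ and $\sigma\sigma'\sigma=\sigma'\sigma\sigma'$. Expanding both sides gives Yang's identity \cite{Yang}
\begin{equation}\label{eq:Yang}
 (1+a\sigma)(1+(a+b)\sigma')(1+b\sigma)=(1+b\sigma')(1+(a+b)\sigma)(1+a\sigma').
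\end{equation}
Take the octahedron $u_1-u_4=u_3-u_6=u_5-u_2$ and the faces
\[
 M_i=1+(u_i-u_{i+2})\sigma\quad(i\text{ odd}),\qquad
 M_i=1-(u_i-u_{i+2})\sigma'\quad(i\text{ even}).
\]
With $a=u_3-u_5$ and $b=u_1-u_3$, the product $M_3M_2M_1$ is the left side of \eqref{eq:Yang}, and $M_6M_5M_4$ is proportional to the inverse of the right side. Hence the CACO property holds.

This system is not affine, because $\sigma$ and $\sigma'$ have no common eigenline. It does not have the square property either. By Lemma \ref{lem:normal} below, that property would make $\det M_1$ a product of a function of $u_1$ and a function of $u_3$, whereas $\det M_1=1-(u_1-u_3)^2$.

\section{Classification of quad-equations on a cuboctahedron}\label{sec:class}

\subsection{Quad-equations on the octahedron}
The next lemma restates the classification of CAO octahedra in \cite[\S3.1]{JN}. We include a short proof because we need the function $t$.

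\begin{lemma}\label{lem:CAO}
For a CAO octahedron there is a non-constant $t\in F$ such that $t=n_j/d_j$ for $j=1,2,3$, where $n_j,d_j$ are multi-affine in $u_j,u_{j+3}$. After M\"obius transformations of the $u_i$, these relations read
\begin{equation}\label{eq:oct}
 u_j\ominus u_{j+3}=\lambda_j(t),\qquad j=1,2,3 .
\end{equation}
Here the $\lambda_j$ are M\"obius functions, and for each $j$ the operation $\ominus$ is either division or subtraction. Conversely, eliminating $t$ from \eqref{eq:oct} gives a CAO octahedron.
\end{lemma}
\begin{proof}
Write $Q_9=0$ as $u_6=K(u_1,u_4)u_3$ and $Q_8=0$ as $u_6=K'(u_2,u_5)u_3$. Since $u_3$ is transcendental over $\C(u_1,u_2,u_4)$, we have $K\equiv K'$. Let $t$ be a non-constant ratio of two entries of $K$. Then $t=n_1/d_1=n_2/d_2$. Each fraction depends on both of its variables, because no three of $u_1,u_2,u_4,u_5$ are dependent.

In particular $u_5$ is a M\"obius function of $t$ over $\C(u_2)$. Substitute it in $K'$ and give $u_2$ a generic constant value. This shows that $K$ is proportional to a pencil in $t$, so $u_6=Ku_3$ gives $t=n_3/d_3$. Each relation $n_j=td_j$ expresses $u_j$ as the image of $u_{j+3}$ under a pencil in $t$. Lemma \ref{lem:pencil} now gives \eqref{eq:oct}. The converse is clear.
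\end{proof}

We call the pair $\{u_j,u_{j+3}\}$ \emph{multiplicative} or \emph{additive} according to its operation, and we write $a\ominus u_i$ for $a/u_i$ or $a-u_i$ accordingly. The equation between two pairs is the equation N3, N2 or N1 of \cite{JN} when two, one or none of them are multiplicative. We define $\lambda_4,\lambda_5,\lambda_6$ so that \eqref{eq:oct} holds for every index, and set
\[
 (\gamma_i,\ \theta_i,\ \omega_i)=
 \begin{cases}
 (\gamma^\times,\ u_i,\ \lambda_i'/\lambda_i)&\text{for a multiplicative pair},\\
 (\gamma^+,\ 1,\ \lambda_i')&\text{for an additive pair}.
 \end{cases}
\]
Thus $\omega_{i+3}=-\omega_i$. Write $\lambda_j=e_j/f_j$ with linear forms $e_j,f_j$ in $t$. We represent $\gamma_j(\lambda_j(t))$ by the pencil
\[
 \Lambda_j=\mat{e_j}00{f_j}\quad\text{or}\quad\Lambda_j=\mat{f_j}{e_j}0{f_j},
\]
and put $\Lambda_{j+3}=\Lambda_j^*$ and $q_j=\det\Lambda_j$. Let $S_j=S_{j+3}$ be the spectrum of $\Lambda_j$. The form $\omega_j\,dt$ has polar divisor $S_j$ and no zeros.

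\begin{definition}
The octahedron is \emph{regular} if $S_1,S_2,S_3$ are pairwise disjoint.
\end{definition}

Since $\C(t)=\C(u_1,u_4)\cap\C(u_2,u_5)$, the function $t$ is unique up to a M\"obius transformation. Hence regularity and the number of additive pairs are invariant under equivalence. For three N3 equations, regularity says that none of their twelve coefficients vanishes.

\subsection{Cuboctahedra with the square property}
Consider a CACO cuboctahedron whose octahedron is \eqref{eq:oct}. We have $F=\C(t,u_i,u_{i+1},u_{i+2})$ for every $i$. Let $\partial_i$ be the derivation $\theta_i\,\partial/\partial u_i$ in these coordinates. Then $\partial_{i+3}=\partial_i$.

Let $\mathfrak g$ be the space of tuples $X=(X^{(1)},\dots,X^{(6)})$ of traceless matrices over $F$ with $X^{(i)}=M_iX^{(i-1)}M_i^{-1}$. By \eqref{eq:closure}, one component can be chosen freely, and it determines the others. We say that $X$ is \emph{constant at $i$} if $X^{(i)}$ has entries in $\C$. Define $P_i,R_i\in\mathfrak g$ by
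\[
 P_i^{(i)}=\bigl[(\partial_iM_i)M_i^{-1}\bigr]_0,\qquad
 R_i^{(i)}=\bigl[(\partial_{i+2}M_i)M_i^{-1}\bigr]_0,
\]
where $[\,\cdot\,]_0$ denotes the traceless part. Both are non-zero, and their components with indices $i-1$ and $i$ are defined over $\C(u_i,u_{i+2})$. Put
\[
 W_i=P_i+R_{i+1},\qquad Z_i=P_i+R_{i-2}.
\]

\begin{lemma}\label{lem:identities}
The following statements hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $W_i=0$ if and only if the transformation $M_{i+1}M_i$ is annihilated by $\partial_i$. In that case $P_i$ is constant at $i$.
\item $Z_i=0$ if and only if the transformation $T_i$ is annihilated by $\partial_i$.
\item $W_{i+3}=-W_i$, $Z_{i+3}=-Z_i$, and $\omega_1Z_1+\omega_2Z_2+\omega_3Z_3=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivalences follow from the Leibniz rule, since $T_i^{-1}\equiv M_iM_{i-1}M_{i-2}$ and $\partial_iM_{i-1}=0$. If $W_i=0$, then $P_i^{(i)}=-R_{i+1}^{(i)}$ is defined over $\C(u_i,u_{i+2})\cap\C(u_{i+1},u_{i+3})=\C$.

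Applying $\partial_i$ to \eqref{eq:closure} gives $P_i+R_{i+1}+P_{i+3}+R_{i+4}=0$. This is each of the first two identities in (iii). The third is the derivative of \eqref{eq:closure} with respect to $t$ at fixed $u_4,u_5,u_6$.
\end{proof}

As in \cite[Appendix C]{JN}, we exploit the square property by differentiating it.

\begin{lemma}\label{lem:normal}
For a CACO cuboctahedron, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item the square property holds;
\item $W_i=0$ for all $i$;
\item after M\"obius transformations of the $v_i$, the faces are
\begin{equation}\label{eq:normal}
 v_i\ominus u_i=A_i\,(v_{i-1}\ominus u_{i+2}),\qquad A_i\in GL_2(\C).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (i). Then $\partial_i$ annihilates both $T_{i-2}=M_{i+1}M_iM_{i-1}$ and $M_{i-1}$. This gives (ii).

Assume (ii), so that $P_i^{(i)}$ is constant. For a generic constant value of $u_{i+2}$, Lemma \ref{lem:pencil} gives $M_i\equiv C\gamma(\mu(u_i))C'$. We change $v_i$ to make $C=1$. Then $\partial_i\mu/\mu$ (if $\gamma=\gamma^\times$) or $\partial_i\mu$ (if $\gamma=\gamma^+$) is a non-zero constant. For a multiplicative pair this forces $\gamma=\gamma^\times$ and $\mu=au_i^{\pm1}$. For an additive pair it forces $\gamma=\gamma^+$ and $\mu=au_i+b$. After inverting or rescaling $v_i$, we therefore have
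\[
 P_i^{(i)}=-R_{i+1}^{(i)}=\bigl[(\partial_i\gamma_i(u_i))\,\gamma_i(u_i)^{-1}\bigr]_0
\]
for every $i$. Hence the transformation $\gamma_i(u_i)^{-1}M_i\,\gamma_{i+2}(u_{i+2})$ is annihilated by $\partial_i$ and $\partial_{i+2}$. It is thus a constant $A_i$, and (iii) follows.

Finally, (iii) gives
\begin{equation}\label{eq:T}
 T_i\equiv\gamma_i(u_{i+3})\,A_{i+3}\Lambda_{i+2}A_{i+2}\Lambda_{i+1}A_{i+1}\,\gamma_i(u_{i+3})^{-1}.
\end{equation}
This implies (i), because $t\in\C(u_i,u_{i+3})$.
\end{proof}

Equations \eqref{eq:normal} are quad-equations for all invertible $A_i$. For these faces, \eqref{eq:closure} reads $\Lambda_6A_6\cdots\Lambda_1A_1\equiv1$, that is,
\begin{equation}\label{eq:refactor}
 \Pi:=\Lambda_3A_3\Lambda_2A_2\Lambda_1\equiv A_4^{-1}\Lambda_1A_5^{-1}\Lambda_2A_6^{-1}\Lambda_3A_1^{-1}.
\end{equation}
So the cubic matrix polynomial $\Pi(t)$ must factorize with its three spectra in both orders. This condition reduces to linear equations. Let $\Theta$ be a matrix polynomial in $t$, and let $A$ be a constant matrix with columns $a,b$. By the form of $\Lambda_j$, the matrix $\Theta A\Lambda_j^*/q_j$ is polynomial if and only if
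\begin{equation}\label{eq:kernel}
 \begin{cases}
 e_j\mid\Theta a\ \text{ and }\ f_j\mid\Theta b&\text{for a multiplicative pair},\\
 f_j^{\,2}\mid\Theta\,(e_ja-f_jb)&\text{for an additive pair}.
 \end{cases}
\end{equation}
In the first case $a$ and $b$ are kernel vectors of $\Theta$ at the two points of $S_j$.

\begin{lemma}\label{lem:linear}
Relation \eqref{eq:refactor} holds if and only if the matrices
\begin{equation}\label{eq:steps}
 \Pi_1=\Pi A_1\Lambda_3^*/q_3,\qquad \Pi_2=\Pi_1A_6\Lambda_2^*/q_2,\qquad \Pi_3=\Pi_2A_5\Lambda_1^*/q_1
\end{equation}
are polynomial and $A_4\equiv\Pi_3^{-1}$. Whenever $\Pi_3$ is polynomial, it is constant and invertible.
\end{lemma}
\begin{proof}
Both sides of \eqref{eq:refactor} have determinant $q_1q_2q_3$ up to a constant, so the scalar factor between them is constant. Substituting the right side in \eqref{eq:steps} proves necessity. Conversely, $A_4\Pi_3\equiv1$ is a rearrangement of \eqref{eq:refactor}. The last statement holds because $\Pi_3$ is homogeneous of degree zero and has non-zero determinant.
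\end{proof}

\begin{lemma}\label{lem:regular}
Fix a regular octahedron. The pairs $(A_2,A_3)$ for which \eqref{eq:refactor} can be solved form a dense Zariski open subset of $PGL_2(\C)^2$. For each such pair the solution is unique, up to the changes $v_i\mapsto\gamma_i(c_i)v_i$, $i=4,5,6$, with constants $c_i$.
\end{lemma}
\begin{proof}
At each point of $S_1\cup S_2\cup S_3$, exactly one factor of $\Pi$ is singular, so $\Pi$ has rank one there. Hence, at each step of \eqref{eq:steps}, the matrix $\Theta$ in \eqref{eq:kernel} has rank one on $S_j$, and $\det\Theta/q_j$ does not vanish on $S_j$. The solution space of \eqref{eq:kernel} therefore has dimension two. In the additive case this follows from the local Smith form $\operatorname{diag}(1,f_j^2)$ of $\Theta$.

This space is stable under $A\mapsto A\gamma_j(c)$. So an invertible solution is unique up to this change and a scalar, which proves uniqueness. Since the linear systems have constant rank, their solutions can be chosen locally as regular functions of $(A_2,A_3)$. Solvability by invertible matrices is thus an open condition.

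It remains to find one solution. Split $q_j=g_jh_j$ into linear forms, choose a cubic form $b$ with no zero in $S_1\cup S_2\cup S_3$, and let $(j,k,l)$ be any ordering of $(1,2,3)$. By regularity, $g_j$ is coprime to $h_kh_l$, and $g_k$ is coprime to $h_l$. So $b=b_jh_kh_l+g_jb_kh_l+g_jg_kb_l$ with linear forms $b_j,b_k,b_l$. This means
\[
 \mat{g_1g_2g_3}b0{h_1h_2h_3}=\mat{g_j}{b_j}0{h_j}\mat{g_k}{b_k}0{h_k}\mat{g_l}{b_l}0{h_l}.
\]
The left side vanishes nowhere, so the factors are pencils, with spectra $S_j,S_k,S_l$. By Lemma \ref{lem:pencil}, the orderings $(3,2,1)$ and $(1,2,3)$ give an identity of the form \eqref{eq:refactor}.
\end{proof}

We can now state the first classification.

\begin{theorem}\label{thm:square}
Up to equivalence, the cuboctahedra with the CACO and square properties are exactly the systems
\[
 u_j\ominus u_{j+3}=\lambda_j(t)\quad(j=1,2,3),\qquad
 v_i\ominus u_i=A_i\,(v_{i-1}\ominus u_{i+2})\quad(i\in\Z/6\Z),
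\]
whose data are obtained as follows.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Choose the three operations, the M\"obius functions $\lambda_1,\lambda_2,\lambda_3$, and invertible matrices $A_2,A_3$.
\item Take for $A_1$, $A_6$, $A_5$, in this order, any invertible solutions of the linear equations \eqref{eq:kernel} with $(\Theta,j)=(\Pi,3)$, $(\Pi_1,2)$, $(\Pi_2,1)$.
\item Put $A_4=\Pi_3^{-1}$.
\end{enumerate}
The square property is strict if and only if all six transformations $\Lambda_iA_i\Lambda_{i-1}$ depend on $t$. This is always so when $S_1,S_2,S_3$ are distinct. For a regular octahedron, step {\rm(2)} can be carried out for generic $A_2,A_3$, and its result is unique up to equivalence.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:CAO} and \ref{lem:normal}--\ref{lem:regular}, only strictness remains to be discussed. By \eqref{eq:T}, the transformation $T_i$ depends on $u_i$ at fixed $u_{i+3}$ if and only if $\Lambda_{i+2}A_{i+2}\Lambda_{i+1}$ depends on $t$. Since $T_{i+3}\equiv T_i^{-1}$, the criterion follows. If $\Lambda_iA_i\Lambda_{i-1}$ is a constant transformation, then $S_i=S_{i-1}$.
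\end{proof}

\begin{remark}\label{rem:compare}
In \cite{JN}, the three pairs are either all multiplicative (Types I and II) or all additive (Type III). The octahedra that contain N2 are excluded by (CO3). By Theorem \ref{thm:square}, every regular octahedron, of any of the four kinds, extends to cuboctahedra with the CACO and strict square properties. The extensions depend on the six parameters of $A_2,A_3$. Three of these can be removed by changes of $v_1,v_2,v_3$.

Type I of \cite{JN} is the special case $A_{i+3}=JA_iJ$, where $J$ is the inversion $v\mapsto1/v$. Relation \eqref{eq:refactor} then becomes $(J\Pi A_1)^2\equiv1$.
\end{remark}

\subsection{Cuboctahedra with a regular octahedron}
We now drop the square property. In this subsection and in the appendices, the cuboctahedron has the CACO property and its octahedron is regular. The first step is to determine the biquadratics $\det M_i$.

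\begin{lemma}\label{lem:det}
There are binary quadratic forms $p_1,\dots,p_6$ such that, up to constant factors, $\det M_i=p_i(u_i)\,p_{i+2}(u_{i+2})$ for all $i$.
\end{lemma}

This lemma is proved in Appendix \ref{app:det}. It is the starting point for the next one, which is proved in Appendix \ref{app:dichotomy}.

\begin{lemma}\label{lem:dichotomy}
The cuboctahedron has the square property or is affine.
\end{lemma}

To describe the affine systems we use new coordinates $x_i$, each a M\"obius function of $u_i$. We again write $t=n_j/d_j$, with $n_j,d_j$ now multi-affine in $x_j,x_{j+3}$. The interior polynomials are then
\[
 Q_7=n_1d_2-d_1n_2,\qquad Q_8=n_2d_3-d_2n_3,\qquad Q_9=n_3d_1-d_3n_1 .
\]
We call the $j$-th pair \emph{linear} if $n_j$ and $d_j$ lie in the space $H_j$ spanned by $1,x_j,x_{j+3}$. Consider faces of the form
\begin{equation}\label{eq:affine}
 r_{i+2}v_i-r_iv_{i-1}=B_i(x_i,x_{i+2}),\qquad r_i\in\{1,x_i\},
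\end{equation}
with multi-affine $B_i$, and define the polynomial
\begin{equation}\label{eq:Phi}
 \Phi=\sum_{i=1}^6r_{i+1}B_i\in\C[x_1,\dots,x_6].
\end{equation}

\begin{lemma}\label{lem:affine}
Up to equivalence and the choice of $t$ and of the $x_i$, an affine cuboctahedron belongs to one of the following families.
\begin{enumerate}[label={\rm(\alph*)}]
\item The faces are $v_i/x_i=v_{i-1}/x_{i+2}$, and the octahedron is arbitrary.
\item The faces are $v_i-x_i=v_{i-1}-x_{i+2}$, and the octahedron is arbitrary.
\item The faces are \eqref{eq:affine}, with
\[
 t=\frac{\eta_j-\eta_{j+3}}{\rho_j-\rho_{j+3}}\quad(j=1,2,3),\qquad
 \Phi=\sum_{i=1}^6\rho_{i+1}(\eta_i\rho_{i+2}-\rho_i\eta_{i+2}).
\]
Here $\eta_i$ is an affine function of $x_i$, and $\rho_i$ is a constant multiple of $r_i$, possibly zero.
\item The faces are \eqref{eq:affine}, all three pairs are linear, $(r_1,\dots,r_6)=(1,x_2,1,1,x_5,1)$, and $\Phi=aQ_7+bQ_8$ with non-zero constants $a,b$.
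\end{enumerate}
Conversely, every system of nine quad-equations of one of these forms has the CACO property and is affine.
\end{lemma}

The proof is given in Appendix \ref{app:affine}. In (c) and (d), the $B_i$ are obtained by distributing the monomials of $\Phi$ among the terms of \eqref{eq:Phi}. For instance, family (c) with $\rho_i=r_i$ contains the faces
\[
 \frac{v_i-\eta_i}{\rho_i}=\frac{v_{i-1}-\eta_{i+2}}{\rho_{i+2}} .
\]
The affine alternative in Lemma \ref{lem:dichotomy} cannot be omitted. In family (a), the transformation $M_2M_1$ is multiplication by $x_1x_2/(x_3x_4)$, so the square property fails unless $x_1/x_4$ is a function of $t$.

Lemmas \ref{lem:dichotomy} and \ref{lem:affine}, together with Theorem \ref{thm:square}, give the second classification.

\begin{theorem}\label{thm:general}
Let nine quad-equations be placed on a cuboctahedron, and suppose that the three interior ones form a regular CAO octahedron. The system has the CACO property if and only if it is equivalent to one of the systems of Theorem \ref{thm:square} or to a member of one of the families {\rm(a)--(d)} of Lemma \ref{lem:affine}. In particular, if it has the CACO property and is not affine, then it has the strict square property.
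\end{theorem}

\section{Concluding remarks}\label{sec:conclusion}
We have classified the CACO cuboctahedra with the square property without any symmetry assumption. For regular octahedra, we have classified all CACO cuboctahedra.

Two questions are not addressed here. The first is to find all systems without the square property when the spectra meet. By \S\ref{sub:example}, the answer involves solutions of the Yang--Baxter equation with a spectral parameter. The second is to determine all the ways in which the cuboctahedra of Theorem \ref{thm:square} fit together over the whole lattice $\Omega$, in the sense of \cite[\S2.4]{JN}.

\appendix

\section{Proof of Lemma \ref{lem:det}}\label{app:det}
For a discrete valuation $\nu$ of $F$ and $M\in GL_2(F)$, put
\[
 \delta(M)=\nu(\det M)-2\min_{a,b}\nu(M_{ab})\ge0 .
\]
This number does not change when $M$ is multiplied by a scalar or inverted, and $\delta(MM')\le\delta(M)+\delta(M')$. So a factor with $\delta=0$ at either end of a product can be removed without changing $\delta$. If $\nu$ is trivial on $\C(u_i,u_{i+2})$, then $\delta(M_i)=0$.

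Suppose that $\det M_1$ has an irreducible factor that contains both $u_1$ and $u_3$, and let $\Gamma$ be the corresponding curve. Let $\nu$ be the valuation of $F=\C(t,u_5)(u_1,u_3)$ along $\Gamma$. Then $\delta(M_1)>0$. As $\nu$ is trivial on $\C(t,u_5,u_1)$ and on $\C(t,u_5,u_3)$, we have $\delta(M_i)=0$ for $i=2,3,5,6$. By \eqref{eq:closure}, $\delta(M_4)>0$. Hence $u_4$ and $u_6$ are algebraically dependent on $\Gamma\times\PP_t$. Putting $\xi_i=du_i/\theta_i$, we obtain on this surface
\[
 0=\xi_4\wedge\xi_6=(\xi_1-\omega_1dt)\wedge(\xi_3-\omega_3dt)=(\omega_1\xi_3-\omega_3\xi_1)\wedge dt .
\]
So the function $\omega_1/\omega_3$ of $t$ equals the function $\xi_1/\xi_3$ on $\Gamma$, and is therefore constant. This gives $S_1=S_3$, a contradiction. By cyclic symmetry, $\det M_i=p_i(u_i)\,\tilde p_{i+2}(u_{i+2})$ for all $i$, with binary quadratic forms $p_i,\tilde p_i$.

Now let $\nu$ be the valuation of $F=\C(u_3,u_4,u_5)(u_1)$ at $u_1=c$, where $c\in\PP(\C)$. The residue of $t$ is a function of $u_4$. If it is a constant, then this constant lies in $S_1$, since otherwise \eqref{eq:oct} would make $u_4$ constant. In neither case is it a point of $S_2\cup S_3$. So the residues of $u_2$ and $u_6$ are M\"obius functions of $u_5$ and $u_3$ respectively, with coefficients in $\C(u_4)$.

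Thus $\nu$ is trivial on $\C(u_2,u_4,u_6)$ and on $\C(u_3,u_5)$, and $\delta(M_i)=0$ for $i=2,3,4,6$. By \eqref{eq:closure}, $\delta(M_1)=\delta(M_5)$. This says that $p_1$ and $\tilde p_1$ have the same order at every $c$. Hence they are proportional, and the other indices follow by symmetry.\qed

\section{Proof of Lemma \ref{lem:dichotomy}}\label{app:dichotomy}
Put $\Fo=\C(u_1,u_3,u_5)$ and $\Fe=\C(u_2,u_4,u_6)$. The function $t$ is transcendental over each of these fields. By regularity, $\omega_1,\omega_2,\omega_3$ are linearly independent over $\C$. We begin with two auxiliary facts.

\begin{lemma}\label{lem:separate}
We have $\Fo\cap\Fe=\C$. If $(\omega_3/\omega_2)^N=\varphi\psi$ with $\varphi\in\Fo$, $\psi\in\Fe$ and $N\in\Z$, then $N=0$.
\end{lemma}
\begin{proof}
Suppose that $\varphi\psi=h(t)\ne0$. The logarithmic derivative in $t$, at fixed $u_2,u_4,u_6$, gives
\[
 \sum_{j=1,3,5}\omega_j\,\frac{\partial_j\varphi}{\varphi}=\frac{h'}{h}.
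\]
The right side does not involve $u_1,u_3,u_5$, so the linear independence of the $\omega_j$ shows that each $\partial_j\varphi/\varphi$ is constant. If $h=1$, these constants vanish and $\varphi\in\C$. This proves the first claim.

In general, $dh/h$ is a linear combination of the forms $\omega_j\,dt$. Its residues at the points of $S_2$ therefore add up to zero. For $h=(\omega_3/\omega_2)^N$, whose divisor is $N(S_2-S_3)$, they add up to $2N$.
\end{proof}

\begin{lemma}\label{lem:copy}
Let $\ell_5\in\PP(\C(u_5))$ and $\ell_6\in\PP(\C(u_3))$ have degree at most one, and let $M_6\ell_5=\ell_6$. Then either both are constant, or, after M\"obius transformations of $v_5$ and $v_6$,
\begin{equation}\label{eq:copy}
 \ell_5=u_5,\qquad \ell_6=u_3,\qquad M_6\equiv\gamma_3(u_6)\,A\,\gamma_2(u_2)^{-1},\quad A=\lambda_3\circ\lambda_5^{-1}.
\end{equation}
In the second case, the derivative of $M_6$ at $\ell_5$ is $-\theta_3\omega_3/(\theta_5\omega_2)$.
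\end{lemma}
\begin{proof}
Each of $u_3$ and $u_5$ is transcendental over $\C(u_6,u_2)$. So if one of $\ell_5,\ell_6$ is constant, then so is the other. Otherwise we normalize them to $u_5$ and $u_3$. A M\"obius transformation over $\C(u_6,u_2)$ is determined by its value at the transcendental element $u_5$, and the one in \eqref{eq:copy} takes $u_5$ to $u_3$. Its derivative is $(du_3/dt)/(du_5/dt)$ at fixed $u_2,u_6$.
\end{proof}

Let $k=\C(t,u_2,u_3)$, so that $F=k(u_1)$ and $u_4$ is a M\"obius function of $u_1$ over $k$. The matrices $M_3,M_6$ are defined over $k$, and $M_1,M_2,M_4,M_5$ are pencils in $u_1$ over $k$. By Lemma \ref{lem:det}, the quadratic matrix polynomials
\[
 U=M_1M_6M_5,\qquad T_1=M_4M_3M_2\equiv U^*
\]
have determinants proportional to $p_1(u_1)^2$ and $p_4(u_4)^2$. After removal of the common factors of their entries, they have the same degree $m_1\in\{0,1,2\}$. Define $m_i=m_{i+3}$ in the same way from $T_i$. By Lemma \ref{lem:identities}, $m_i=0$ if and only if $Z_i=0$. The next three lemmas treat the three values of $m_1$. They remain valid after any cyclic shift of the indices.

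\begin{lemma}\label{lem:m2}
If $m_1=2$, then $W_1=0$.
\end{lemma}
\begin{proof}
Here $T_1$ is a multiple of $U^*$ by an element of $k$. So $p_1(u_1)$ and $p_4(u_4)$ are proportional to the same form $p$ in $u_1$, and both $T_1M_1$ and $T_1M_2^*$ are divisible by $p$.

At each root of $p$, some row of $T_1$ does not vanish. This row annihilates, modulo $p$, the columns of both $M_1$ and $M_2^*$. Hence the determinant of any two of these columns is divisible by $p$. The entries of $M_2M_1$ are such determinants, up to sign. Thus $M_2M_1/p$ is a polynomial of degree zero in $u_1$, and $W_1=0$.
\end{proof}

\begin{lemma}\label{lem:m1}
If $m_1=1$, then the cuboctahedron is affine.
\end{lemma}
\begin{proof}
We have $U(c)=0$ for a root $c$ of $p_1$. So $M_6$ maps the image $\ell_5$ of $M_5(u_5,c)$ to the kernel $\ell_6$ of $M_1(c,u_3)$. These points have degree at most one in $u_5$ and $u_3$ respectively. Extend them to a tuple $\ell\in\PP(F)^6$ with $\ell_i=M_i\ell_{i-1}$. Lemma \ref{lem:pencil}(ii), applied to $M_5^*$ and $M_1$, shows that $\ell_4$ depends only on $u_5$, and that $\ell_1$ depends only on $u_3$.

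The same argument for $T_1$ gives a tuple $\ell'$ such that $\ell_1',\ell_2'$ depend only on $u_2$, and $\ell_3',\ell_4'$ depend only on $u_6$.

The reduced form of $U$ is a pencil over $k$ whose determinant is a square. By Lemma \ref{lem:pencil}(ii), only one point of $\PP(k)$ has an image under $U$ that is independent of $u_1$. Both $\ell_4$ and $\ell_4'$ are such points, so $\ell=\ell'$. It follows that $\ell_1$ and $\ell_4$ are constant.

Apply Lemma \ref{lem:copy} to $(\ell_5,\ell_6)$ and, with the indices shifted by three, to $(\ell_2,\ell_3)$. Let $N\in\{0,1,2\}$ count how many of these two couples are non-constant. Normalize them as in that lemma, and make all constant $\ell_i$ finite. Let $\mu_i$ be the derivative of $M_i$ at $\ell_{i-1}$. Then $\mu_1,\mu_5\in\Fo$ and $\mu_2,\mu_4\in\Fe$. According as the corresponding couple is constant or not,
\[
 \mu_6\in\Fe\ \text{ or }\ \mu_6=-\frac{\theta_3}{\theta_5}\frac{\omega_3}{\omega_2},
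 \qquad\quad
 \mu_3\in\Fo\ \text{ or }\ \mu_3=-\frac{\theta_6}{\theta_2}\frac{\omega_3}{\omega_2}.
\]
By \eqref{eq:closure}, $\mu_1\cdots\mu_6=1$. Lemma \ref{lem:separate} gives $N=0$, so all the $\ell_i$ are constant.
\end{proof}

We need one more observation. The centralizer of a non-zero $X\in\mathfrak g$ is $FX$. Differentiating $X^{(i)}=M_iX^{(i-1)}M_i^{-1}$ therefore gives the following rule.
\begin{itemize}
\item[$(\ast)$] Let $X\ne0$ be constant at one of the indices $i-1$, $i$. Then it is constant at the other if and only if $P_i,R_i\in FX$.
\end{itemize}

\begin{lemma}\label{lem:m0}
If $m_1=0$, then there is a non-zero $X\in\mathfrak g$, constant at $5$ and $6$, such that $P_1,R_5,P_6,R_6\in FX$.
\end{lemma}
\begin{proof}
Put $R=R_5^{(5)}$ and $P=P_1^{(6)}$. Both are defined over $\Fo$, and $Z_1=0$ reads
\begin{equation}\label{eq:conj}
 M_6RM_6^{-1}=-P .
\end{equation}
By Lemma \ref{lem:pencil}(ii), the eigenlines of $R$ are the images of $M_5(u_5,c)$, and those of $P$ are the kernels of $M_1(c,u_3)$, where $p_1(c)=0$. The matrix $M_6$ maps the former to the latter, so Lemma \ref{lem:copy} applies to them.

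Suppose that some eigenline is not constant, so that \eqref{eq:copy} holds. Put
\[
 \tilde R=\gamma_2(u_5)^{-1}R\,\gamma_2(u_5),\qquad \tilde P=\gamma_3(u_3)^{-1}P\,\gamma_3(u_3).
\]
These matrices are defined over $\Fo$, and \eqref{eq:conj} becomes
\[
 A\Lambda_5\tilde R\Lambda_5^{-1}A^{-1}=-\Lambda_3\tilde P\Lambda_3^{-1}.
\]
As functions of $t$ over $\Fo$, the left side has poles only in $S_2$ and the right side only in $S_3$. So both are independent of $t$. Hence $\tilde R$ commutes with all values of $\gamma_2$. Then $R=\tilde R$ has constant eigenlines, a contradiction.

All the eigenlines are therefore constant. So $R=\varphi X_0$ and $P=\varphi'X_0'$, with constant matrices $X_0,X_0'$ and $\varphi,\varphi'\in\Fo$. By \eqref{eq:conj}, $\varphi'/\varphi\in\Fo\cap\Fe=\C$. Thus the element $X$ with $X^{(5)}=X_0$ is also constant at $6$, and $(\ast)$ gives $P_6,R_6\in FX$.
\end{proof}

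\begin{proof}[Proof of Lemma \ref{lem:dichotomy}]
If some $m_i=1$, the cuboctahedron is affine by Lemma \ref{lem:m1}. If all $m_i=2$, it has the square property by Lemmas \ref{lem:m2} and \ref{lem:normal}. So we may assume that $m_1=0$ and $m_2,m_3\in\{0,2\}$. Lemma \ref{lem:identities}(iii) gives
\begin{equation}\label{eq:Z23}
 \omega_2(P_2+R_6)+\omega_3(P_3+R_1)=\omega_2Z_2+\omega_3Z_3=0,
\end{equation}
and hence $m_2=m_3$. Let $X$ be as in Lemma \ref{lem:m0}. We claim that all twelve elements $P_i,R_i$ lie in $FX$.

If $m_2=m_3=0$, then Lemma \ref{lem:m0} shows, for every $i$, that $P_i,R_{i-2},P_{i-1},R_{i-1}$ are proportional. The claim follows.

Let $m_2=m_3=2$. Since $m_4=0$, there is a non-zero $Y$, constant at $2$ and $3$, with $P_4,R_2,P_3,R_3\in FY$. By Lemma \ref{lem:m2}, $P_i=-R_{i+1}$ for $i=2,3,5,6$. Hence $P_i,R_i\in FX$ for $i=5,6,1$, and $P_i,R_i\in FY$ for $i=2,3,4$. By Lemma \ref{lem:identities}(i), $P_2=c_2Y$ and $P_3=c_3Y$ with non-zero constants $c_2,c_3$. Now \eqref{eq:Z23} gives $(c_2\omega_2+c_3\omega_3)Y\in FX$. The coefficient is non-zero, so $FY=FX$. This proves the claim.

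By $(\ast)$, $X$ is constant at every index. An eigenline of $X^{(1)}$ and its successive images under the $M_i$ are then constant, so the cuboctahedron is affine.
\end{proof}

\section{Proof of Lemma \ref{lem:affine}}\label{app:affine}
We divide the proof into four steps. The indices of $n_j,d_j,H_j$, and of the $w_j$ below, are taken modulo $3$.

\subsection*{Step 1: reduction to \eqref{eq:affine}}
Move the constants $\ell_i$ to $\infty$, so that the $M_i$ are upper triangular. By Lemma \ref{lem:det}, each diagonal entry of $M_i$ is the product of a linear factor of $p_i$ and a linear factor of $p_{i+2}$. The ratio of the diagonal entries is therefore $a_i=\varphi_i(u_i)/\psi_{i+2}(u_{i+2})$, where each of $\varphi_j,\psi_j$ is a constant times a quotient of the two factors of $p_j$.

By \eqref{eq:closure}, $a_1a_3a_5=(a_2a_4a_6)^{-1}$, and this function lies in $\Fo\cap\Fe=\C$. Hence every $\varphi_j/\psi_j$ is constant. Choose $x_j$ with its pole at the root of the denominator of $\varphi_j$, and with its zero at the other root of $p_j$ if the roots are distinct. The diagonal entries of $M_i$ become constant multiples of $r_i$ and $r_{i+2}$. Since $a_1\cdots a_6=1$, the constants can be removed by rescaling the $v_i$. This gives \eqref{eq:affine}.

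Multiplied by $r_{i+1}$, equation \eqref{eq:affine} reads
\[
 r_{i+1}r_{i+2}v_i-r_ir_{i+1}v_{i-1}=r_{i+1}B_i .
\]
The left sides telescope. So for faces of this form, \eqref{eq:closure} holds if and only if $\Phi$ vanishes in $F$.

The $i$-th term of \eqref{eq:Phi} involves only $x_i,x_{i+1},x_{i+2}$. Thus $\Phi\in H_1H_2H_3$, and $\Phi$ contains neither $x_1x_3x_5$ nor $x_2x_4x_6$.

\subsection*{Step 2: the form of $\Phi$}
Suppose that $x_i$ belongs to a linear pair, and let $E_i\in\C^2$ be its coefficient in $(n_i,d_i)$. This vector is non-zero. It represents a point of $S_i$, because at that value of $t$ the relation $n_i=td_i$ does not contain $x_i$. By regularity, for indices in different linear pairs,
\begin{equation}\label{eq:E}
 \det(E_i,E_{i'})\ne0 .
\end{equation}
Up to sign, this is the coefficient of $x_ix_{i'}$ in the interior polynomial that joins the two pairs.

Suppose first that some pair, say the first, is not linear. Then $1,x_1,x_4$ are linearly independent over $\C(t,x_2,x_3)$. Their three coefficients in $\Phi$ therefore vanish in $F$, and so they are constant multiples of $Q_8$. Thus $\Phi=w_1Q_8$ with $w_1\in H_1$. If $w_1\ne0$, then $Q_8\in H_2H_3$, so the other two pairs are linear. By \eqref{eq:E} and the absence of $x_1x_3x_5$ and $x_2x_4x_6$, the factor $w_1$ is constant.

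Suppose next that all pairs are linear. We use the standard fact that the $2\times2$ minors of a $2\times3$ matrix of independent variables generate a prime ideal \cite{BV}. Homogenize each $H_j$ to the space of linear forms on $\C^3$. Then $\Phi$ is a trilinear form that vanishes wherever the three vectors $(n_j,d_j)$ are proportional. Hence
\begin{equation}\label{eq:w}
 \Phi=w_1Q_8+w_2Q_9+w_3Q_7=
 \det\begin{pmatrix}n_1&n_2&n_3\\ d_1&d_2&d_3\\ w_1&w_2&w_3\end{pmatrix},\qquad w_j\in H_j .
\end{equation}
The coefficient of $x_1x_3x_5$ vanishes, while $E_1,E_3,E_5$ span $\C^2$. So we can subtract a constant combination of the rows $n,d$ from the row $w$ to obtain a row $(\rho_4,\rho_2,\rho_6)$, where each $\rho_i$ is affine in $x_i$ alone. In the same way we obtain a row $(\rho_1,\rho_5,\rho_3)$. If the two combinations coincide, these two rows are equal and hence constant.

Two cases remain. Either $\Phi=w_1Q_8+w_2Q_9+w_3Q_7$ with constant $w_j$, where $w_j\neq0$ only if the other two pairs are linear, or all pairs are linear and the two combinations differ.

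\subsection*{Step 3: constant $w_j$}
Here $\Phi$ has no cubic terms. By \eqref{eq:E}, a monomial $x_ix_{i'}$ with $i\not\equiv i'\pmod 3$ occurs in $\Phi$ exactly when $w_j\neq0$, where $j$ is the third residue class. Comparison with \eqref{eq:Phi} gives three rules.
\begin{enumerate}[label=(\roman*)]
\item If $r_i=x_i$, then $w_i=0$, because $x_{i-1}x_{i+1}$ does not occur.
\item If $r_i=r_{i+1}=1$, then $w_{i+2}=0$, because $x_ix_{i+1}$ does not occur.
\item If exactly one of $r_i,r_{i+1}$ equals $1$, then $w_{i+2}\neq0$.
\end{enumerate}
To prove (iii), let $r_i=1$ and $r_{i+1}=x_{i+1}$. The $i$-th face must involve $x_i$, so $r_{i+1}B_i$ contains $x_ix_{i+1}$ or $x_ix_{i+1}x_{i+2}$. No other term of \eqref{eq:Phi} can cancel these monomials, and $\Phi$ has no cubic terms. Hence $x_ix_{i+1}$ occurs in $\Phi$. The other case follows in the same way from the face $i-1$.

If $r_i=x_i$ for all $i$, then $\Phi=0$ by (i). Comparing monomials gives $B_i=b_ix_{i+2}-b_{i-1}x_i$ with constants $b_i$. Shifting $v_i$ by $b_i$ gives family (a).

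If $r_i=1$ for all $i$, then $\Phi=0$ by (ii). Hence $B_i=b_ix_i-b_{i+2}x_{i+2}+c_i$, with $b_i\neq0$ and $\sum c_i=0$. Rescaling the $x_i$ and shifting the $v_i$ gives family (b).

Otherwise, after a cyclic shift, $r_2=x_2$ and $r_3=1$. Then $w_1\neq0$ by (iii), so $r_1=r_4=1$ by (i). Next, $w_3\neq0$ by (iii), and (i) gives $r_6=1$ and $w_2=0$. Finally, $r_5=x_5$ by (ii). Since $w_1w_3\ne0$, all pairs are linear. This is family (d).

\subsection*{Step 4: the two combinations differ}
The difference of the rows $(\rho_1,\rho_5,\rho_3)$ and $(\rho_4,\rho_2,\rho_6)$ is a non-zero combination of the rows $n$ and $d$. After a M\"obius transformation of $t$, we may take it to be $d$. For odd $i$, write $n_i=\eta_i-\eta_{i+3}$, with each $\eta_j$ affine in $x_j$. After rescaling the row $n$, equation \eqref{eq:w} becomes
\begin{equation}\label{eq:detc}
 \Phi=\det\begin{pmatrix}\rho_1&\rho_3&\rho_5\\ \rho_4&\rho_6&\rho_2\\ \eta_1-\eta_4&\eta_3-\eta_6&\eta_5-\eta_2\end{pmatrix}
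 =\sum_{i=1}^6\rho_{i+1}(\eta_i\rho_{i+2}-\rho_i\eta_{i+2}).
\end{equation}
In this determinant, the terms divisible by $x_{i-1}x_{i+1}$ add up to $\pm\det(E_{i-1},E_{i+1})\,x_{i-1}x_{i+1}\rho_i$. In \eqref{eq:Phi} they add up to a constant multiple of $x_{i-1}x_{i+1}r_i$. By \eqref{eq:E}, $\rho_i$ is a constant multiple of $r_i$. This is family (c).

Conversely, $\Phi$ vanishes in $F$ for each of the four families. It is the zero polynomial in (a) and (b), and a combination of $Q_7$ and $Q_8$ in (d). In (c), the last row in \eqref{eq:detc} is $t$ times the difference of the first two. By Step 1, the CACO property holds in each case.\qed

\end{document}
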